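\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hn}{H}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Notation}[thm]{Notation}

\title[A Cartan determinant theorem]{A Cartan Determinant Theorem for Algebras without Absorbed Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

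\begin{document}

\begin{abstract}
Let $A$ be an algebra of finite global dimension given by a quiver with relations over a field of characteristic different from two. We show that the Cartan determinant of $A$ is $1$ unless the relations connect $xc$, $c$ and $cx$ for some oriented cycles $x$ and $c$. In particular, the Cartan determinant conjecture holds when $A$ has a Galois covering without oriented cycles, whatever the group of the covering.
\end{abstract}

\maketitle

\section{Introduction}

S.~Eilenberg \cite{Eil} showed that the Cartan matrix $C_A$ of a finite-dimensional algebra $A$ of finite global dimension has determinant $\pm1$. The Cartan determinant conjecture asserts that the value $-1$ never occurs. It was proved by D.~Zacharia \cite{Zac} in global dimension two, and it is known for serial rings \cite{BFVZ}, for rings with radical cube zero \cite{FZ} and for quasi-hereditary rings \cite{BF}. The representation-finite case was settled recently by H.~Enomoto \cite{Eno} over an algebraically closed field, and by L.~Chen and Q.~Guo \cite{CG} for Artin algebras. Analogues for dg categories are studied by Y.~Liu, Y.~Shen and Z.~Zhang \cite{LSZ}.

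Gradings provide another approach. G.~Wilson \cite{Wil} proved the conjecture for positively graded algebras: the determinant of the graded Cartan matrix is a unit of $\mathbb{Z}[t]$ with constant term $1$. M.~Saor\'in \cite{Sao} introduced Cartan matrices over monoid rings and extended the result to suitable gradings by commutative monoids. Now, every presentation of $A$ by a quiver with relations defines a grading, in which the paths occurring in a common relation are given the same degree. In general this grading is neither commutative nor cancellative, and the graded Cartan matrix has no determinant to which Wilson's argument could be applied.

In this paper we treat such gradings. We regard $C_A$ as the matrix of the pairing on the Hochschild homology of $A$, and we compute its determinant at the level of chains. The grading serves only to discard a part of the chain complex. Given relations generating an admissible ideal $I$ of a path algebra $kQ$, write $p\sim q$ if the path $q$ is obtained from the path $p$ by finitely many replacements of a subpath occurring in a relation by another path occurring in the same relation. We prove the following statement.

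\begin{mainthm}
Let $k$ be a field of characteristic different from $2$ and let $A=kQ/I$ be of finite global dimension. Assume that there are no oriented cycles $x$ and $c$, based at the same vertex, such that
\begin{equation*}
xc\sim c\sim cx.
\end{equation*}
Then $\det C_A=1$.
\end{mainthm}

It is enough to exclude the cycles $x$ whose length is below an explicit bound (Theorem \ref{main}). The hypothesis holds when $A$ has a Galois covering without oriented cycles, with no condition on the group (Corollary \ref{covering}). It also holds when the equivalence classes of paths are finite, and when the first arrows of the relations form a forest (Corollaries \ref{finite} and \ref{forest}). It does not imply that $A$ has a positive grading (Example \ref{ungraded}).

The identification of the Cartan matrix with the pairing is a case of the Riemann-Roch formula of D.~Shklyarov \cite{Shk} and F.~Petit \cite{Pet}; see Y.~Han \cite{Han} for finite-dimensional algebras. We need it for explicit cycles and verify it directly. Our comparison of two filtrations on one complex is an argument on Reidemeister torsion, similar to J.~Milnor's duality theorem \cite{Mil}. A different link between Cartan determinants and cyclic homology, for positively graded algebras in characteristic zero, was found by K.~Igusa \cite{Igu}.

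Finally, we stress that we do not prove the full conjecture. What we obtain is the equality $\det C_A=1$ in the field $k$, which does not determine the sign in characteristic two. Nor do we treat algebras which are not split, or algebras for which every presentation has cycles $x$ and $c$ as above.

\section{Conventions}

We fix a field $k$, whose characteristic is arbitrary until Theorem \ref{main}. The quiver $Q$ is finite, with vertices $1,\dots,n$. Paths are composed from left to right, and $e_i$ is the trivial path at $i$. An oriented cycle is a closed path of positive length. It may pass several times through the same vertex.

We fix an admissible ideal $I$ of $kQ$ and set $A=kQ/I$. We write $J$ for the radical of $A$, $R=ke_1\oplus\dots\oplus ke_n$, and $\varepsilon:A\to R$ for the projection with kernel $J$. We put $J^q=A$ for $q\leq 0$. The Cartan matrix is
\begin{equation*}
C_A=(c_{ij}),\qquad c_{ij}=\dim_k e_iAe_j .
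\end{equation*}

We assume that $A$ has global dimension at most $g<\infty$, we choose $\ell\geq1$ with $J^\ell=0$, and we set
\begin{equation*}
N=(2g+1)(\ell-1).
\end{equation*}

Bimodules are finite-dimensional and $k$ acts centrally on them. The symbol $\otimes$ without subscript denotes the tensor product over $R$.

\section{Graded resolutions}

\subsection{Congruences on paths}

We begin with the gradings that we shall use.

\begin{defi}
A \emph{congruence} is an equivalence relation $\sim$ on the paths of $Q$ such that equivalent paths have the same source and the same target, and such that $p\sim q$ implies $apb\sim aqb$ whenever these products are defined. It is \emph{compatible} with $I$ if $I$ is spanned by linear combinations of mutually equivalent paths.
\end{defi}

\begin{example}\label{congruences}
\begin{enumerate}[(i)]
\item Choose generators of $I$, each of which is a linear combination of parallel paths. The relation described in the introduction is a congruence compatible with $I$.
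\item Assign to each arrow an element of a group $G$, and define the degree of a path by multiplication. Declare two parallel paths equivalent when they have the same degree. This congruence is compatible with $I$ if $I$ is homogeneous for the $G$-grading.
\end{enumerate}
\end{example}

From now on we fix a congruence compatible with $I$. Its classes are the morphisms of a category $\cC$ with objects $1,\dots,n$, and we write $1_i$ for the class of $e_i$. A graded $R$-bimodule is an $R$-bimodule $X=\bigoplus_u X_u$, indexed by the morphisms of $\cC$, such that $X_u\subset e_iXe_j$ for $u:i\to j$. Every graded subspace of $X$ is a sub-bimodule. The degree of a homogeneous element $y$ is denoted by $|y|$. Tensor products are graded by
\begin{equation*}
(X\otimes Y)_w=\bigoplus_{uu'=w}X_u\otimes_kY_{u'} .
\end{equation*}
The algebra $A$ is graded in this sense. The subspaces $R$ and $J^q$ are graded, since they are spanned by images of paths.

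\begin{defi}
A morphism $u:i\to i$ of $\cC$ is \emph{absorbed} if there are morphisms $a$ and $b$ of $\cC$ such that $au=a$ and $ub=b$. An oriented cycle is absorbed if its class is absorbed.
\end{defi}

Note that the identities $1_i$ are absorbed.

\subsection{The resolution of the diagonal bimodule}

This subsection contains a graded version of the minimal bimodule resolution of $A$ (see \cite{Hap}). We include the proof because $\cC$ need not be cancellative.

\begin{prop}\label{resolution}
There are graded $R$-bimodules $V_0=R,V_1,\dots,V_g$ and an exact sequence of graded $A$-bimodules
\begin{equation*}
0\to P_g\xrightarrow{\partial}\cdots\xrightarrow{\partial}P_0\xrightarrow{\mu}A\to0,
\qquad P_r=A\otimes V_r\otimes A,
\end{equation*}
where $\mu$ is the multiplication, such that
\begin{enumerate}[(i)]
\item $\partial P_r\subset JP_{r-1}+P_{r-1}J$,
\item for $r>0$, every degree occurring in $V_r$ is the class of a path whose length lies between $1$ and $2r(\ell-1)$.
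\end{enumerate}
\end{prop}

\begin{proof}
The radical of an $A$-bimodule $Z$ is $JZ+ZJ$, and $\mu$ is a projective cover. Suppose that the sequence has been constructed up to $P_{r-1}$, and let $Z\subset JP_{r-1}+P_{r-1}J$ be the kernel of its last map. Both $Z$ and $JZ+ZJ$ are graded. Let $V_r$ be a graded complement of $JZ+ZJ$ in $Z$. Then $A\otimes V_r\otimes A\to Z$ is a projective cover and preserves degrees. This gives a resolution satisfying (i). Property (ii) follows by induction from the inclusion $V_r\subset JP_{r-1}+P_{r-1}J$.

The resolution splits as a complex of left $A$-modules. Hence $R\otimes_AP_\bullet=V_\bullet\otimes A$ is a projective resolution of the right $A$-module $R$, and it is minimal by (i). Thus $V_r=0$ for $r>g$.
\end{proof}

\begin{Notation}\label{sweedler}
For a homogeneous element $v\in V_r$ we write
\begin{equation*}
\partial(1\otimes v\otimes1)=\sum v_-\otimes v_0\otimes v_+ ,
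\end{equation*}
where in each term $v_-,v_+\in A$ and $v_0\in V_{r-1}$ are homogeneous and $|v_-|\,|v_0|\,|v_+|=|v|$. We set
\begin{equation*}
K=R\otimes_AP_\bullet=V_\bullet\otimes A,\qquad
K'=P_\bullet\otimes_AR=A\otimes V_\bullet .
\end{equation*}
The differentials of these complexes are respectively
\begin{equation*}
v\otimes m\mapsto\sum\varepsilon(v_-)v_0\otimes v_+m,\qquad
m\otimes v\mapsto\sum mv_-\otimes v_0\,\varepsilon(v_+).
\end{equation*}
They preserve degrees, so that $K=\bigoplus_uK_u$ and $K'=\bigoplus_uK'_u$ as complexes.
\end{Notation}

\begin{lemma}\label{onesided}
\begin{enumerate}[(i)]
\item If $u$ is not an identity, then $K_u$ and $K'_u$ are acyclic.
\item Assume that no oriented cycle of length at most $N$ is absorbed. Then $K_{1_i}$ and $K'_{1_i}$ are both the line spanned by $e_i\otimes e_i$, in homological degree $0$. For every other absorbed morphism $u$ we have $K_u=K'_u=0$.
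\end{enumerate}
\end{lemma}

\begin{proof}
Both complexes are graded resolutions of $R$, which gives (i). As a graded space, $K$ is the direct sum of $V_0\otimes R$ and of
\begin{equation*}
(V_0\otimes J)\oplus\bigoplus_{r>0}V_r\otimes A .
\end{equation*}
By Proposition \ref{resolution} (ii), each degree occurring in the second summand is the class of a path whose length lies between $1$ and $N$. Under the assumption of (ii), none of these degrees is absorbed. The same argument applies to $K'$.
\end{proof}

\section{Hochschild homology and the Cartan matrix}

\subsection{A double complex}

We now construct a finite-dimensional complex which computes the Hochschild homology of $A$, and on which both the classes of the projective modules and their pairings have simple formulas.

Let
\begin{equation*}
X^s=\Hom_A(P_s,A)=\Hom_R(A\otimes V_s,A),
\end{equation*}
where homomorphisms are taken for the right module structures. It is an $A$-bimodule for $(b\varphi a)(y)=b\,\varphi(ay)$, and $\varphi\mapsto\varphi\partial$ is a bimodule map $X^s\to X^{s+1}$. We set
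\begin{equation*}
E_{r,s}=P_r\otimes_{A^e}X^s=\bigoplus_{i,j}e_iV_re_j\otimes_ke_jX^se_i ,
\end{equation*}
where $A^e=A\otimes_kA^{\mathrm{op}}$. The differentials of $P_\bullet$ and $X^\bullet$ induce two commuting maps of square zero
\begin{equation*}
\alpha:E_{r,s}\to E_{r-1,s},\qquad\beta:E_{r,s}\to E_{r,s+1}.
\end{equation*}
They are given by
\begin{align}
\alpha(v\otimes\varphi)&=\sum v_0\otimes v_+\varphi\,v_-,\label{alpha}\\
\beta(v\otimes\varphi)&=v\otimes\varphi\partial,\qquad
(\varphi\partial)(m\otimes w)=\sum\varphi(mw_-\otimes w_0)\,w_+ .\label{beta}
\end{align}

We define $\alpha_0$ by replacing $v_-$ with $\varepsilon(v_-)$ in \eqref{alpha}, and $\beta_0$ by replacing $w_+$ with $\varepsilon(w_+)$ in \eqref{beta}. Sending $v\otimes\varphi$ to the map $y\mapsto v\otimes\varphi(y)$ identifies $E_{r,s}$ with a space of $R$-bimodule maps:
\begin{equation}\label{hom}
E_{r,s}=\Hom_{R\text{-}R}(A\otimes V_s,V_r\otimes A)=\Hom_{R\text{-}R}(K'_s,K_r).
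\end{equation}
Under \eqref{hom}, the map $\alpha_0$ is composition with the differential of $K$, and $\beta_0$ is composition with the differential of $K'$. Hence $\alpha_0$ and $\beta_0$ also commute and have square zero.

\begin{defi}
Let $E=\bigoplus_{r,s}E_{r,s}$, with $E_{r,s}$ in total degree $r-s$. We endow $E$ with the two differentials of degree $-1$ given on $E_{r,s}$ by
\begin{equation*}
d=\alpha+(-1)^r\beta,\qquad d_0=\alpha_0+(-1)^r\beta_0 .
\end{equation*}
\end{defi}

\begin{Rem}
The complex of bimodules $X^\bullet$ is quasi-isomorphic to $A$, so that the homology of $(E,d)$ is the Hochschild homology of $A$. The proofs below do not depend on this interpretation.
\end{Rem}

\subsection{Classes and traces}

By \eqref{hom} we have $E_{0,0}=\End_{R\text{-}R}(A)$. We define $\xi_i,z_i\in E_{0,0}$ by
\begin{equation*}
\xi_i(m)=e_i\,\varepsilon(m),\qquad z_i(m)=e_im .
\end{equation*}
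We also define linear forms $\lambda_j:E\to k$, which vanish on $E_{r,s}$ for $(r,s)\neq(0,0)$, by
\begin{equation*}
\lambda_j(\psi)=\tr(\psi:Ae_j\to Ae_j),\qquad\psi\in E_{0,0}.
\end{equation*}
The next proposition is the form of the Riemann-Roch formula of \cite{Shk,Pet} that we need.

\begin{prop}\label{RR}
We have $d_0\xi_i=0$, $dz_i=0$ and $\lambda_j\circ d=0$. Moreover, in $k$,
\begin{equation*}
\lambda_j(\xi_i)=\delta_{ij},\qquad\lambda_j(z_i)=c_{ij}.
\end{equation*}
\end{prop}

\begin{proof}
The maps $\alpha$ and $\alpha_0$ vanish on $E_{0,0}$. The image of $K'_1\to K'_0=A$ is $J$, whence $\beta_0\xi_i=0$. The element $z_i$ is $e_i\otimes e_i\mu$ and $\mu\partial=0$, whence $\beta z_i=0$.

The only component of $d$ with values in $E_{0,0}$ is $\alpha:E_{1,0}\to E_{0,0}$. Let $v\otimes\varphi\in E_{1,0}$, and write $\partial(1\otimes v\otimes1)=\sum v_-\otimes v_+$ in $P_0=A\otimes A$. Denote by $L_a$ the left multiplication by $a$. The maps $L_a$ and $\varphi$ preserve $Ae_j$. Taking traces on this space, we get
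\begin{equation*}
\lambda_j\bigl(\alpha(v\otimes\varphi)\bigr)
=\sum\tr(L_{v_+}\circ\varphi\circ L_{v_-})
=\tr\bigl(L_{\sum v_-v_+}\circ\varphi\bigr)=0,
\end{equation*}
because $\sum v_-v_+=\mu\partial(1\otimes v\otimes1)=0$.

Finally, on $Ae_j$ the maps $\xi_i$ and $z_i$ are projections of ranks $\delta_{ij}$ and $c_{ij}$.
\end{proof}

\subsection{The absorbed part}

Here we use the grading to extract from $E$ a subquotient which still carries the elements $\xi_i$, $z_i$ and the forms $\lambda_j$.

By \eqref{hom}, the space $E$ is the direct sum of the subspaces
\begin{equation}\label{labels}
E(u,u')=\Hom_k(K'_{u'},K_u),
\end{equation}
where $(u,u')$ runs through the pairs of parallel morphisms of $\cC$.

\begin{lemma}\label{moves}
\begin{enumerate}[(i)]
\item The maps $\alpha_0$ and $\beta_0$ preserve $E(u,u')$.
\item The map $\alpha$ sends $E(u,u')$ into the sum of the spaces $E(t,t')$ such that $(u,u')=(at,at')$ for some morphism $a$.
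\item The map $\beta$ sends $E(u,u')$ into the sum of the spaces $E(ub,u'b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) holds because the differentials of $K$ and $K'$ preserve degrees.

The space $E(u,u')$ is spanned by the elements $v\otimes\varphi$ such that $v$ is homogeneous, $\varphi$ vanishes in all degrees other than $u'$, and $\varphi$ takes its values in a single component $A_h$ with $|v|h=u$.

Consider a term of \eqref{alpha}. The map $y\mapsto v_+\varphi(v_-y)$ can be non-zero on an element of degree $t'$ only if $|v_-|t'=u'$. The values of the term have degree $t=|v_0|\,|v_+|h$, and $|v_-|t=u$. This proves (ii).

Consider a term of \eqref{beta}, with $m$ and $w$ homogeneous. It can be non-zero only if $|m|\,|w_-|\,|w_0|=u'$. In that case $m\otimes w$ has degree $u'|w_+|$, and $v\otimes\varphi(mw_-\otimes w_0)w_+$ has degree $u|w_+|$. This proves (iii).
\end{proof}

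Consider the two sets of pairs of parallel morphisms
\begin{align*}
\cL&=\{(u,u')\ ;\ au=au'\text{ for some morphism }a\},\\
\cR&=\{(u,u')\ ;\ ub=u'b\text{ for some morphism }b\}.
\end{align*}
For a set $\mathcal{S}$ of pairs, let $E_{\mathcal S}$ be the sum of the spaces $E(u,u')$ with $(u,u')\in\mathcal S$.

\begin{lemma}\label{subquotient}
The subspaces $E_{\cL}$ and $E_{\cL\setminus\cR}$ are stable under $\alpha$, $\beta$, $\alpha_0$ and $\beta_0$.
\end{lemma}

\begin{proof}
If $(at,at')\in\cL$ then $(t,t')\in\cL$, and if $(u,u')\in\cL$ then $(ub,u'b)\in\cL$. Likewise, if $(t,t')\in\cR$ then $(at,at')\in\cR$, and if $(ub,u'b)\in\cR$ then $(u,u')\in\cR$. Thus $\cL$ and the complement of $\cR$ are both stable under the two operations of Lemma \ref{moves}.
\end{proof}

\begin{defi}
The \emph{absorbed part} of $E$ is $\Eb=E_{\cL}/E_{\cL\setminus\cR}$. We identify it, as a graded vector space, with $E_{\cL\cap\cR}$. The induced maps on $\Eb$ are denoted by the same letters as on $E$.
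\end{defi}

The pairs $(u,u)$ belong to $\cL\cap\cR$. The elements $\xi_i$ and $z_i$ lie in $\bigoplus_uE(u,u)$, and $\lambda_j$ vanishes on $E(u,u')$ for $u\neq u'$. Hence they define elements of $\Eb$ and linear forms on $\Eb$, and Proposition \ref{RR} remains valid in $\Eb$.

\begin{prop}\label{homology}
Assume that no oriented cycle of length at most $N$ is absorbed. Then $E(1_i,1_i)=k\xi_i$, and every other summand $E(u,u')$ of $\Eb$ is acyclic both for $\alpha_0$ and for $\beta_0$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{onesided} (ii). Let $(u,u')\in\cL\cap\cR$ be a pair which is not of the form $(1_i,1_i)$. If $u'$ is not an identity, then $K'_{u'}$ is acyclic, so that \eqref{labels} is acyclic for $\beta_0$. If $u'=1_i$, then the condition $(u,1_i)\in\cL\cap\cR$ means that $u$ is absorbed. Since $u\neq1_i$, we have $K_u=0$ and $E(u,u')=0$. The statement for $\alpha_0$ is obtained by exchanging the roles of $u$ and $u'$.
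\end{proof}

\section{The determinant of the pairing}

We shall construct two isomorphisms from $(\Eb,d_0)$ to $(\Eb,d)$, each of them unipotent for its own filtration. On homology they differ by the Cartan matrix.

\subsection{Filtered complexes}

We first record a standard fact of linear algebra.

\begin{lemma}\label{unipotent}
Let $Y=\bigoplus_{m\in\mathbb Z}Y_m$ be a finite-dimensional graded vector space with a finite decreasing filtration $F$ by graded subspaces. Let $d_0$ and $d$ be differentials of degree $-1$ which preserve $F$ and induce the same differential on $\gr_FY$. Let $\xi_1,\dots,\xi_n\in F^0Y_0$ be cycles for $d_0$ whose images in $\gr^0_FY$ represent a basis of the total homology of $\gr_FY$.
\begin{enumerate}[(i)]
\item There are $y_1,\dots,y_n\in Y_0$ such that $dy_i=0$ and $y_i-\xi_i\in F^1Y$.
\item For any such $y_1,\dots,y_n$, there is an isomorphism of complexes $f:(Y,d_0)\to(Y,d)$ which sends $\xi_i$ to $y_i$ and has determinant $1$ on each $Y_m$. The classes of the $\xi_i$ form a basis of $\Hn(Y,d_0)$, and those of the $y_i$ form a basis of $\Hn(Y,d)$.
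\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar d$ be the differential of $\gr_FY$. Choose elements $\bar w_\nu\in\gr_F^{p_\nu}Y_{m_\nu}$ such that the $\bar w_\nu$, the $\bar d\bar w_\nu$ and the images of the $\xi_i$ form a basis of $\gr_FY$. Lift $\bar w_\nu$ to $w_\nu\in F^{p_\nu}Y_{m_\nu}$. Then $\{w_\nu,dw_\nu,\xi_i\}$ is a basis of $Y$, and each $F^pY$ is spanned by the members of this basis that it contains.

The element $d\xi_i=(d-d_0)\xi_i$ lies in $F^1Y_{-1}$. It is therefore a combination of the $w_\nu$ and $dw_\nu$ with $p_\nu\geq1$. Since it is a cycle for $d$ and the $dw_\nu$ are independent, no $w_\nu$ occurs. Thus $d\xi_i=dw$ for some $w\in F^1Y_0$, and $y_i=\xi_i-w$ satisfies (i).

For (ii), the bases $\{w_\nu,d_0w_\nu,\xi_i\}$ and $\{w_\nu,dw_\nu,y_i\}$ of $Y$ lift the same basis of $\gr_FY$. Let $f$ send the first to the second. Then $fd_0=df$, and $f$ induces the identity on $\gr_FY$, so that it is unipotent on each $Y_m$. The homology is read off from the two bases.
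\end{proof}

\subsection{Two filtrations}

Using \eqref{hom}, we filter $E_{r,s}$ by the radical filtration of the target and by that of the source:
\begin{align*}
F^pE_{r,s}&=\{\psi\ ;\ \psi(A\otimes V_s)\subset V_r\otimes J^{p+r}\},\\
G^pE_{r,s}&=\{\psi\ ;\ \psi(J^{s-p+1}\otimes V_s)=0\}.
\end{align*}
Both filtrations are finite and decreasing. Since the ideals $J^q$ are graded, they are compatible with the decomposition \eqref{labels}. They therefore induce filtrations of $\Eb$.

\begin{lemma}\label{filtrations}
The differentials $d$ and $d_0$ of $\Eb$ preserve $F$ and $G$. On $\gr_F\Eb$ they both coincide with the map induced by $(-1)^r\beta_0$. On $\gr_G\Eb$ they both coincide with the map induced by $\alpha_0$.
\end{lemma}

\begin{proof}
It suffices to argue in $E$. Let $v\otimes\varphi\in E_{r,s}$.

Suppose that $\varphi$ has values in $J^{p+r}$. Then so does $b\varphi a$ for all $a,b\in A$. Since $\alpha$ and $\alpha_0$ lower $r$ by one, they send $F^p$ into $F^{p+1}$. The map $\beta_0$ preserves $F^p$. In $\beta-\beta_0$ the values of $\varphi$ are multiplied by $w_+-\varepsilon(w_+)\in J$, so that this map sends $F^p$ into $F^{p+1}$.

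Suppose that $\varphi$ vanishes on $J^{s-p+1}\otimes V_s$. By \eqref{beta}, the images of $v\otimes\varphi$ under $\beta$ and $\beta_0$ vanish on $J^{s-p+1}\otimes V_{s+1}$, and so lie in $G^{p+1}$. The map $\alpha_0$ preserves $G^p$. In $\alpha-\alpha_0$ the argument of $\varphi$ is multiplied by $v_--\varepsilon(v_-)\in J$, so that this map sends $G^p$ into $G^{p+1}$.
\end{proof}

\begin{prop}\label{determinant}
Assume that no oriented cycle of length at most $N$ is absorbed. Then the image of $\det C_A$ in $k$ is $1$.
\end{prop}

\begin{proof}
Choose a graded complement of $J^{q+1}$ in $J^q$ for each $q\geq0$. This splits both filtrations. The splitting of $F$ is made in the target of \eqref{hom}, so it is preserved by $\beta_0$. The splitting of $G$ is made in the source, so it is preserved by $\alpha_0$. We obtain isomorphisms
\begin{equation*}
(\gr_F\Eb,\beta_0)\simeq(\Eb,\beta_0),\qquad(\gr_G\Eb,\alpha_0)\simeq(\Eb,\alpha_0),
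\end{equation*}
under which $\xi_i$ corresponds to its image in $\gr^0$. By Proposition \ref{homology} and Lemma \ref{filtrations}, the hypotheses of Lemma \ref{unipotent} hold for each of the two filtrations.

We apply the lemma first to $F$. The element $z_i$ is a cycle for $d$, and $z_i-\xi_i$ has values in $J$, that is, it belongs to $F^1\Eb$. We get an isomorphism
\begin{equation*}
f_F:(\Eb,d_0)\to(\Eb,d),\qquad f_F(\xi_i)=z_i .
\end{equation*}
We then apply it to $G$. We get cycles $y_i$ for $d$ with $y_i-\xi_i\in G^1\Eb$, and an isomorphism
\begin{equation*}
f_G:(\Eb,d_0)\to(\Eb,d),\qquad f_G(\xi_i)=y_i .
\end{equation*}

Since $G^1E_{0,0}=0$, the form $\lambda_j$ vanishes on $G^1\Eb$. Hence $\lambda_j(y_i)=\lambda_j(\xi_i)=\delta_{ij}$. The classes $[y_j]$ form a basis of $\Hn(\Eb,d)$, and the $\lambda_j$ vanish on boundaries. Proposition \ref{RR} therefore gives
\begin{equation*}
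[z_i]=\sum_jc_{ij}[y_j].
\end{equation*}

Thus $\theta=f_G^{-1}f_F$ is an automorphism of the complex $(\Eb,d_0)$ such that $\theta[\xi_i]=\sum_jc_{ij}[\xi_j]$. The homology of this complex is concentrated in degree $0$, with basis $[\xi_1],\dots,[\xi_n]$, and $\theta$ has determinant $1$ in each degree. Since determinants are multiplicative in short exact sequences, we have in $k$
\begin{equation*}
\det C_A=\det\bigl(\theta\,|\,\Hn_0(\Eb,d_0)\bigr)
=\prod_m\det\bigl(\theta\,|\,\Eb_m\bigr)^{(-1)^m}=1 .\qedhere
\end{equation*}
\end{proof}

\subsection{The Cartan determinant theorem}

We can now prove a sharper form of the theorem stated in the introduction.

\begin{thm}\label{main}
Let $k$ be a field of characteristic different from $2$. Let $A=kQ/I$ have global dimension at most $g$ and satisfy $J^\ell=0$, and let $\sim$ be a congruence compatible with $I$. If $\det C_A\neq1$, then there are oriented cycles $x$ and $c$, based at the same vertex, such that $x$ has length at most $(2g+1)(\ell-1)$ and
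\begin{equation*}
xc\sim c\sim cx .
\end{equation*}
\end{thm}

\begin{proof}
We first reduce to the case where $Q$ is strongly connected. Let $Q'$ be a strongly connected component of $Q$, and let $e$ be the sum of its trivial paths. A path between two vertices of $Q'$ stays in $Q'$. Hence $eAe=kQ'/(I\cap kQ')$, and $\sim$ restricts to a congruence compatible with $I\cap kQ'$. If $eAe_i\otimes e_iV_re_j\otimes e_jAe\neq0$, there is a path from $Q'$ to $Q'$ through $i$ and $j$, so that $i$ and $j$ belong to $Q'$. Thus
\begin{equation*}
eP_re=eAe\otimes eV_re\otimes eAe ,
\end{equation*}
and $eP_\bullet e$ is a projective bimodule resolution of $eAe$. It follows that $eAe$ has global dimension at most $g$. For a suitable order of the vertices, $C_A$ is block triangular with diagonal blocks the matrices $C_{eAe}$. We may therefore replace $A$ by one of the algebras $eAe$.

By \cite{Eil} we have $\det C_A=-1$, which is different from $1$ in $k$. By Proposition \ref{determinant}, there are an oriented cycle $x$ of length at most $N$ and paths $a$, $b$ such that $ax\sim a$ and $xb\sim b$. Choose a path $w$ from the target of $b$ to the source of $a$. Then $c=xbwa$ is an oriented cycle, and $xc\sim c\sim cx$.
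\end{proof}

\subsection{Applications}

In this subsection $k$ has characteristic different from $2$, and $A=kQ/I$ has finite global dimension.

Recall from \cite{Gre} that a Galois covering of $(Q,I)$ with group $G$ is given by a $G$-grading of the arrows for which $I$ is homogeneous. The covering quiver has no oriented cycles if and only if no oriented cycle of $Q$ has degree $1$.

\begin{cor}\label{covering}
If $(Q,I)$ has a Galois covering without oriented cycles, then $\det C_A=1$. It is enough that the covering have no oriented cycle of length at most $N$.
\end{cor}

\begin{proof}
For the congruence of Example \ref{congruences} (ii), the relation $xc\sim c$ implies that $x$ has degree $1$. Then $x$ lifts to an oriented cycle of the same length.
\end{proof}

For the next two corollaries we fix generators of $I$, each a linear combination of parallel paths, and we use the congruence of Example \ref{congruences} (i).

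\begin{cor}\label{finite}
If every oriented cycle is equivalent to only finitely many paths, then $\det C_A=1$.
\end{cor}

\begin{proof}
The relation $xc\sim c$ implies $x^mc\sim c$ for all $m\geq1$.
\end{proof}

Define an unoriented graph whose vertices are the arrows of $Q$ as follows. For each generator of $I$, involving the distinct paths $p_0,\dots,p_t$, draw an edge between the first arrow of $p_0$ and the first arrow of $p_i$ for $1\leq i\leq t$. Monomial relations contribute no edge. We call this graph the \emph{left graph} of the relations. The \emph{right graph} is defined in the same way from the last arrows. Loops and double edges count as cycles.

\begin{cor}\label{forest}
If the left graph or the right graph of the relations is a forest, then $\det C_A=1$.
\end{cor}

\begin{proof}
By symmetry we may assume that the left graph is a forest. We use the following theorem of S.~Adian \cite{Adi}: a semigroup given by finitely many relations between non-empty words is left cancellative if the graph joining the first letters of the two sides of each relation is a forest.

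Apply it to the semigroup generated by the arrows of $Q$ and one further letter $y$, subject to the relations $p_0=p_i$. If $cx\sim c$, then $cxy=cy$ in this semigroup, whence $xy=y$. This is impossible, since no relation applies to the word $y$.
\end{proof}

We end with an algebra which satisfies the hypothesis of Corollary \ref{covering} but has no positive grading, that is, no $\mathbb N$-grading whose part of degree zero is semisimple. Its only purpose is to separate the two hypotheses.

\begin{example}\label{ungraded}
Let $\Lambda$ be the quotient of $k\langle x,y\rangle$ by $yx-x^2y$ and by all words of length four, and let $\fm$ be its radical. Put
\begin{equation*}
\Gamma=\End_\Lambda\Bigl(\bigoplus_{i=1}^4\Lambda/\fm^i\Bigr).
\end{equation*}
This algebra has finite global dimension by a theorem of M.~Auslander \cite{Aus}.

The algebra $\Lambda$ is graded by the group of affine bijections of $\mathbb Q$, with $x$ of degree $t\mapsto t+1$ and $y$ of degree $t\mapsto2t$. No non-empty word has trivial degree. The grading passes to $\Gamma$, whose radical is spanned by the proper projections $\Lambda/\fm^j\to\Lambda/\fm^i$ and by left multiplications by non-empty words. Choose homogeneous arrows for $\Gamma$. An oriented cycle cannot consist of proper projections only, so that its degree is non-trivial.

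A positive grading of $\Gamma$ would give a positive grading of $\Lambda$, which is the corner of $\Gamma$ at a primitive idempotent. The kernel of $\fm/\fm^2\otimes_k\fm/\fm^2\to\fm^2/\fm^3$ is spanned by $y\otimes x$, so that $x$ and $y$ would be congruent modulo $\fm^2$ to homogeneous elements $x_1$ and $y_1$ of positive degree. The monomials $x_1^3,x_1^2y_1,x_1y_1^2,y_1^3$ form a basis of $\fm^3$, and
\begin{equation*}
y_1x_1\in x_1^2y_1+kx_1^3+ky_1^3 .
\end{equation*}
Then $y_1x_1$ and $x_1^2y_1$ would have the same degree, which is impossible.
\end{example}

\begin{thebibliography}{99}

\bibitem{Adi} S.~I. Adian, \emph{Defining relations and algorithmic problems for groups and semigroups}, Proc. Steklov Inst. Math. \textbf{85} (1966).

\bibitem{Aus} M.~Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, London, 1971.

\bibitem{BF} W.~D. Burgess and K.~R. Fuller, \emph{On quasihereditary rings}, Proc. Amer. Math. Soc. \textbf{106} (1989), 321--328.

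\bibitem{BFVZ} W.~D. Burgess, K.~R. Fuller, E.~R. Voss and B.~Zimmermann-Huisgen, \emph{The Cartan matrix as an indicator of finite global dimension for Artinian rings}, Proc. Amer. Math. Soc. \textbf{95} (1985), 157--165.

\bibitem{CG} L.~Chen and Q.~Guo, \emph{The Cartan determinant conjecture for representation-finite Artin algebras}, arXiv:2610.14638.

\bibitem{Eil} S.~Eilenberg, \emph{Algebras of cohomologically finite dimension}, Comment. Math. Helv. \textbf{28} (1954), 310--319.

\bibitem{Eno} H.~Enomoto, \emph{The Cartan determinant conjecture for representation-finite algebras}, arXiv:2608.23132.

\bibitem{FZ} K.~R. Fuller and B.~Zimmermann-Huisgen, \emph{On the generalized Nakayama conjecture and the Cartan determinant problem}, Trans. Amer. Math. Soc. \textbf{294} (1986), 679--691.

\bibitem{Gre} E.~L. Green, \emph{Graphs with relations, coverings and group-graded algebras}, Trans. Amer. Math. Soc. \textbf{279} (1983), 297--310.

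\bibitem{Han} Y.~Han, \emph{Hirzebruch-Riemann-Roch and Lefschetz type formulas for finite dimensional algebras}, arXiv:2008.11457.

\bibitem{Hap} D.~Happel, \emph{Hochschild cohomology of finite-dimensional algebras}, Lecture Notes in Math. \textbf{1404}, Springer, 1989, 108--126.

\bibitem{Igu} K.~Igusa, \emph{Cyclic homology and the determinant of the Cartan matrix}, J. Pure Appl. Algebra \textbf{83} (1992), 101--119.

\bibitem{LSZ} Y.~Liu, Y.~Shen and Z.~Zhang, \emph{Cartan determinants in algebraic geometry}, arXiv:2609.29598.

\bibitem{Mil} J.~Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of Math. \textbf{76} (1962), 137--147.

\bibitem{Pet} F.~Petit, \emph{A Riemann-Roch theorem for dg algebras}, arXiv:1004.0361.

\bibitem{Sao} M.~Saor\'in, \emph{Monoid gradings on algebras and the Cartan determinant conjecture}, Proc. Edinburgh Math. Soc. \textbf{41} (1998), 539--551.

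\bibitem{Shk} D.~Shklyarov, \emph{Hirzebruch-Riemann-Roch theorem for DG algebras}, arXiv:0710.1937.

\bibitem{Wil} G.~V. Wilson, \emph{The Cartan map on categories of graded modules}, J. Algebra \textbf{85} (1983), 390--398.

\bibitem{Zac} D.~Zacharia, \emph{On the Cartan matrix of an Artin algebra of global dimension two}, J. Algebra \textbf{82} (1983), 353--357.

\end{thebibliography}

\end{document}
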